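\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Multi-Commodity Flow Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The routing tree problem asks for a tree of degree three that carries a
given set of demands with the least possible congestion. Khuller,
Raghavachari and Young showed that a $\lambda$-approximate
balanced-separator procedure yields a $4\lambda$-approximate routing tree.
Using theorems of Leighton and Rao and of Tragoudas, they deduced an
$O(\log n)$ approximation.

This paper simplifies both steps. Padding the vertex weights lets one rule
handle every subproblem, and the factor $4\lambda$ follows from one lemma
and an induction without cases. For the factor $O(\log n)$, the separator
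theorems are replaced by an explicit formula that rounds a linear program.
The algorithm is deterministic, and the only result used without proof is
that linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}

Consider $n\ge2$ sites forming the vertices of a graph $G=(V,E)$, in which
each edge $\{x,y\}$ has a non-negative rational demand $w(x,y)$. For
disjoint sets $A,B\subseteq V$, let $W(A,B)$ be the total demand between
them. If the sites are placed at the leaves of a tree, every demand has just
one path to follow. A tree edge that separates the sites in $S$ from those
in $\bar S=V\setminus S$ then carries the {\em load}
\[
L(S)=W(S,\bar S).
\]
The aim is to choose the tree so that all the loads are small.

\subsection{Routing Tree Problem}

\begin{definition}
A {\em routing tree} for $G$ is a tree with leaf set $V$ whose other nodes
have degree three. Its {\em congestion} is the largest load on one of its
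edges. The least congestion of a routing tree for $G$ is denoted by
$\beta_G$.
\end{definition}

The number $\beta_G$ is also called the carving width of $G$. Seymour and
Thomas~\cite{ST} proved that computing it is NP-hard, and gave a
polynomial-time algorithm for planar graphs. Khuller, Raghavachari and
Young~\cite[Theorem~3.4]{KRY} showed how to achieve congestion
$4\lambda\beta_G$ from $\lambda$-approximate minimum $\frac14$-bisectors,
and stated the ratio $\lambda/b$ for $b$-bisectors. Their $O(\log n)$ ratio
follows from the separator theorem of Leighton and Rao~\cite{LR}, as
extended to vertex weights by Tragoudas~\cite{Tr}. Similar recursions are
standard for treewidth~\cite{RS}, and the connection between balanced cuts
and weighted carving width is used again by Marx, Pilipczuk and
W\c{e}grzycki~\cite{MPW}.

We give simpler proofs of the ratios $4\lambda$ and $\lambda/b$
(Theorem~\ref{performance}) and of the ratio $O(\log n)$
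(Corollary~\ref{logn}). We do not claim a better ratio. As in~\cite{KRY},
stronger separator procedures, such as those based on~\cite{ARV}, can be
substituted into the reduction.

\subsection{Main Ideas}

We keep two ideas from~\cite{KRY}: a set is split recursively with its
vertices weighted by their outside demand, and an optimal tree certifies
that a cheap split exists. In~\cite{KRY} these weights may vanish or be
concentrated on one vertex. The algorithm there has three splitting rules,
and its analysis treats the first split and heavy vertices separately. We
instead add the same amount to every weight, until the total is at least
three times the largest load of a vertex. This rules out the exceptional
situations at no cost in the ratio. It is a fractional form of the device,
familiar from the Robertson--Seymour treewidth algorithm, of enlarging a
boundary to a fixed size before separating it
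(see~\cite[Section~7.6]{PA}). We also take every certificate directly from
one optimal tree for $G$, so no routing trees for subgraphs have to be
constructed.

The induction does not need the splits to be balanced. It needs only that
the cost of a split be small relative to the weight of its lighter side.
Section~\ref{splitting} finds such a split by solving the usual metric
relaxation~\cite{LR,ENRS} and sorting the vertices by an explicit function
of the distances. This replaces region growing~\cite{LR,ENRS} or random
partitioning~\cite{CKR,MPX}, the assembly of several cuts into a balanced
one, and the extension to vertex weights.

The ingredients of this rounding are known. The function is a rational form
of the exponential mechanism of McSherry and Talwar~\cite{MT}
(see~\cite{BSV} for metric spaces), and our two estimates for it are
versions of that mechanism's privacy and accuracy bounds. It is related to
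the partitions of unity of Lee and Naor~\cite{LN} and to the exponential
shifts of~\cite{MPX}. Averaging over threshold cuts is the standard way to
round an $\ell_1$ metric~\cite{LLR,AR}.

\section{Preliminaries}

Let $S\subseteq V$ carry non-negative vertex weights $\mu$, scaled so that
$\mu(S)=1$. A {\em cut} of $S$ is a partition $(A,B)$ of $S$ into two
nonempty sets, and its {\em cost} is $W(A,B)$. It is {\em $b$-balanced} if
$\mu(A),\mu(B)\ge b$. When $S$ has a $\frac13$-balanced cut, we write $Q$
for the least cost of one. For $\lambda\ge1$ and $0<b\le\frac13$, a
{\em $\lambda$-approximate minimum $b$-bisector} means a $b$-balanced cut of
cost at most $\lambda Q$.

\begin{definition}
An {\em $\alpha$-splitter} is a procedure that, given $S$ and $\mu$ for
which a $\frac13$-balanced cut exists, returns a cut $(A,B)$ of $S$ with
\[
W(A,B)\le\alpha\,Q\,\min\{\mu(A),\mu(B)\}.
\]
\end{definition}

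A procedure for $\lambda$-approximate minimum $b$-bisectors is a
$(\lambda/b)$-splitter, since for its cuts the minimum is at least $b$. The
next theorem is proved in Section~\ref{splitting}. It is needed only for
Corollary~\ref{logn}.

\begin{theorem}\label{splitter}
There is a deterministic polynomial-time $\alpha$-splitter with
$\alpha=36\lceil7\ln(3n)\rceil$.
\end{theorem}

Subdividing an edge of a routing tree gives a rooted binary tree with leaf
set $V$, and suppressing the root reverses this. We work with the rooted
form. The edge above a node has load $L(X)$, where $X$ is the set of leaves
in that node's subtree.

\section{Routing Tree Problem}

Let $\Delta=\max_v L(\{v\})$. Every vertex is a leaf of an optimal tree, so
$\Delta\le\beta_G$. We assume $\Delta>0$, as otherwise every routing tree
has congestion zero.

\subsection{Lower Bound}

\begin{lemma}\label{lower}
If $\mu(v)\le\frac23$ for all $v\in S$, then $S$ has a $\frac13$-balanced
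cut of cost at most $\beta_G$.
\end{lemma}

\begin{proof}
Extend $\mu$ by zero outside $S$. In an optimal tree for $G$, take a lowest
node whose leaf set $X$ has $\mu(X)\ge\frac13$. This node is a leaf or has
two children of weight less than $\frac13$, so $\mu(X)\le\frac23$. Thus
$(S\cap X,S\setminus X)$ is $\frac13$-balanced, and its cost is at most
$L(X)\le\beta_G$.
\end{proof}

\subsection{The Routing Tree Algorithm}

\paragraph{Discussion.}
The algorithm is the call {\sc Pad-and-Split}$(V)$ of Fig.~\ref{algorithm}.
The outside demands $W(\{v\},\bar S)$ of the vertices of $S$ sum to $L(S)$.
Line~2 raises them equally until they sum to $M$, and divides by $M$ so that
$\mu(S)=1$. The algorithm does not need to know $\beta_G$.

\begin{figure}[htbp]
\centering
\fbox{\parbox{0.9\textwidth}{
{\sc Pad-and-Split}$(S)$
\begin{enumerate}
\item If $|S|=1$, return a single leaf.
\item Put $M=\max\{L(S),3\Delta\}$ and, for each $v\in S$,
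\[
\mu(v)=\frac1M\left(W(\{v\},\bar S)+\frac{M-L(S)}{|S|}\right).
\]
\item Apply the splitter to $S$ and $\mu$, obtaining $(A,B)$.
\item Return a root whose two subtrees are {\sc Pad-and-Split}$(A)$ and
{\sc Pad-and-Split}$(B)$.
\end{enumerate}}}
\caption{Building a routing tree with padded weights.}
\label{algorithm}
\end{figure}

\paragraph{Analysis.}
Each side of a split has a share of the congestion budget proportional to
its weight. Its own share pays for its outside demand, and the share of the
other side pays for the new cut.

\begin{theorem}[Performance]\label{performance}
With an $\alpha$-splitter, $\alpha\ge3$, the algorithm returns a routing
tree of congestion at most $\alpha\beta_G$. In particular,
$\lambda$-approximate minimum $b$-bisectors give congestion at most
$(\lambda/b)\beta_G$, which is $4\lambda\beta_G$ for $b=\frac14$.
\end{theorem}

\begin{proof}
Put $K=\alpha\beta_G\ge3\Delta$. We show that $L(S)\le K$ in every call,
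starting from $L(V)=0$. Suppose that $L(S)\le K$ and $|S|\ge2$. Then
$M\le K$. For $v\in S$, the outside demand $a=W(\{v\},\bar S)$ satisfies
$a\le L(S)$ and $a\le\Delta\le M/3$, so
$a\le M\mu(v)\le a+(M-a)/2\le2M/3$. Hence
\begin{equation}\label{weights}
\mu(v)\le\tfrac23
\qquad\text{and}\qquad
W(\{v\},\bar S)\le K\mu(v).
\end{equation}
By Lemma~\ref{lower} the splitter applies, with $Q\le\beta_G$. Therefore
\[
L(A)=W(A,\bar S)+W(A,B)\le K\mu(A)+K\mu(B)=K,
\]
and symmetrically $L(B)\le K$.
\end{proof}

The algorithm makes $n-1$ calls to the splitter, with weights computed
directly from the input. It therefore runs in polynomial time if the
splitter does, and Theorem~\ref{splitter} gives the following.

\begin{corollary}\label{logn}
A routing tree of congestion $O(\log n)\,\beta_G$ can be found in
deterministic polynomial time.
\end{corollary}

\noindent{\bf Note:}
The proof uses nothing about $\mu$ beyond~(\ref{weights}), so it also gives
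the bound $K=4\lambda\beta_G$ for the unmodified algorithm of~\cite{KRY}.
That algorithm bisects with uniform weights if $L(S)=0$, and with
$\mu(v)=W(\{v\},\bar S)/L(S)$ if these numbers are all below $\frac12$. Both
choices satisfy~(\ref{weights}) when $L(S)\le K$. Otherwise it detaches a
vertex $v$ with $2W(\{v\},\bar S)\ge L(S)$, and then
\[
L(S\setminus\{v\})=L(S)-2W(\{v\},\bar S)+L(\{v\})\le L(\{v\})\le\beta_G.
\]

\section{Splitting Problem}\label{splitting}

It remains to construct the splitter. Below, $x,y,z$ range over $S$, and
$E_S$ is the set of edges with both ends in $S$.

\begin{proof}[Proof of Theorem~\ref{splitter}]
Among the pseudometrics $\rho$ on $S$ with values in $[0,1]$, find one that
minimizes $\sum_{\{x,y\}\in E_S}w(x,y)\rho(x,y)$ subject to
\[
\sum_x\sum_y\mu(x)\mu(y)\rho(x,y)\ge\tfrac49.
\]
This is a linear program of polynomial size. The $0$--$1$ pseudometric of
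any $\frac13$-balanced cut is feasible, so the minimum is at most $Q$.

Let $t=\lceil7\ln(3n)\rceil$, so that $n(3/4)^{t/2}\le\frac13$. Define
\[
k(x,z)=(1+\rho(x,z))^{-t},\qquad
Z_x=\sum_z k(x,z),\qquad
p_x(z)=\frac{k(x,z)}{Z_x}.
\]
Each $z\in S$ and $\theta\in[0,1]$ determine sets $A=\{x:p_x(z)>\theta\}$
and $B=S\setminus A$. Among these pairs with $\mu(A)\mu(B)>0$, return one
that minimizes $W(A,B)/(\mu(A)\mu(B))$. There are at most $n^2$ candidates,
and all the numbers are rationals of polynomial length, so this takes
polynomial time.

To bound the ratio, consider the symmetric function
\[
D(x,y)=\sum_z\max\{p_x(z)-p_y(z),0\}=1-\sum_z\min\{p_x(z),p_y(z)\}.
\]
We claim that
\begin{equation}\label{compare}
\rho(x,y)-\tfrac13\;\le\;D(x,y)\;\le\;2t\,\rho(x,y).
\end{equation}
Both bounds come from $k(x,y)k(y,z)\le k(x,z)$, which holds for all $x,y,z$
by the triangle inequality.

For the upper bound, $k(y,z)\ge k(x,y)k(x,z)$ and $Z_x\ge k(x,y)Z_y$ give
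$p_y(z)\ge k(x,y)^2p_x(z)$. Hence $D(x,y)\le1-k(x,y)^2\le2t\rho(x,y)$, the
last step by Bernoulli's inequality.

For the lower bound we may assume $\rho(x,y)\ge\frac13$. Since
$Z_x\ge k(x,x)=1$, and likewise $Z_y\ge1$,
\[
\min\{p_x(z),p_y(z)\}\le\sqrt{k(x,z)k(z,y)}\le\sqrt{k(x,y)}
\le(3/4)^{t/2}\le\frac1{3n}.
\]
Thus $D(x,y)\ge\frac23\ge\rho(x,y)-\frac13$, which proves~(\ref{compare}).

For fixed $z$, the thresholds $\theta$ that put $x$ in $A$ and $y$ in $B$
form an interval of length $\max\{p_x(z)-p_y(z),0\}$. By~(\ref{compare}),
\begin{align*}
\sum_z\int_0^1W(A,B)\,d\theta
  &=2\sum_{\{x,y\}\in E_S}w(x,y)D(x,y)\le4tQ,\\
\sum_z\int_0^1\mu(A)\mu(B)\,d\theta
  &=\sum_x\sum_y\mu(x)\mu(y)D(x,y)\ge\tfrac49-\tfrac13=\tfrac19.
\end{align*}
So a candidate exists, and the best one satisfies
\[
W(A,B)\le36t\,Q\,\mu(A)\mu(B)\le36t\,Q\min\{\mu(A),\mu(B)\}.\qedhere
\]
\end{proof}

\end{document}
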